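\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[a4paper,top=3cm,bottom=3cm,left=2.1cm,right=2.1cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\E}{\mathcal{E}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Individual eigenfunctions on singular Riemannian manifolds]{Profiles and quantum ergodicity of individual eigenfunctions on singular Riemannian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

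\begin{abstract}
We describe individual Laplace eigenfunctions for a metric that blows up like a power $u^{-\alpha}$ at the boundary of a compact manifold. For all $\alpha\in(0,2)$ outside a set of Hausdorff dimension zero, we classify the limiting boundary layer profiles of all sequences of eigenfunctions. They form a discrete family, indexed by a radial order, and we find how often each occurs. For every $\alpha$, the boundary part of any quantum limit comes from a measure invariant under the geodesic flow of the boundary. If this flow is ergodic, quantum ergodicity holds in the critical and supercritical regimes. The results apply to gas planets without any symmetry.
\end{abstract}

\maketitle

\section{Introduction}

When a Riemannian metric blows up fast enough along a hypersurface, most eigenfunctions of its Laplacian are drawn to that hypersurface. This happens in almost-Riemannian and sub-Riemannian geometry \cite{CPR,CHT2}, and for the metrics that govern sound waves in gas planets \cite{dHIKM,CDHT}. For the latter, the known results on the distribution of the mass concern averages over the spectrum. Our aim is to describe the eigenfunctions one at a time.

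\medskip

Throughout, $X$ is a compact connected manifold of dimension $n+1\ge2$ with boundary $M$, and $u$ is a smooth boundary defining function. We write $X_\eps=\{u\le\eps\}$ and identify $X_1$ with $[0,1]\times M$. For $0<\alpha<2$ we consider
\begin{equation}\label{eq:metric}
g=u^{-\alpha}\bar g,\qquad \bar g=du^2+g_0(u)\ \text{ on }X_1 .
\end{equation}
The metric $\bar g$ is smooth in the interior, and there is a smooth metric $G$ on $M$ such that
\begin{equation}\label{eq:reg}
(u\partial_u)^i\big(g_0(u)-G\big)\to0\quad\text{in }C^\infty(M)\text{ as }u\to0,\qquad i=0,1,2 .
\end{equation}
In the coordinate $x=u^{1-\alpha/2}/(1-\alpha/2)$ the metric takes the Grushin form $dx^2+x^{-\beta}g_1(x)$ with $\beta=2\alpha/(2-\alpha)$. Condition \eqref{eq:reg} holds if $g_0$ is smooth in $u$, or $g_1$ in $x$, up to the boundary. It is stronger than the continuity assumed in \cite{DR}.

\medskip

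Let $(\phi_k)$ be any orthonormal eigenbasis of the Friedrichs Laplacian of $(X,g)$. Denote the eigenvalues by $0<\lambda_1\le\lambda_2\le\dots$ and their counting function by $N(\lambda)$. Put
\[
h(\lambda)=\lambda^{-1/(2-\alpha)},\qquad h_k=h(\lambda_k),\qquad \alpha_c=\frac2{n+1}.
\]
The scale $u\sim h(\lambda)$ corresponds to $x\sim\lambda^{-1/2}$. By \cite[Theorem 1]{CDHT}, see also the earlier works \cite{VS,CPR}, there is $c>0$ such that
\begin{equation}\label{eq:weyl}
N(\lambda)\sim c\,\lambda^{n/(2-\alpha)}\ \text{ if }\alpha>\alpha_c,\qquad N(\lambda)\sim c\,\lambda^{(n+1)/2}\log\lambda\ \text{ if }\alpha=\alpha_c .
\end{equation}
In both cases \cite[Corollary 1]{CDHT} gives a set of indices of density one along which
\begin{equation}\label{eq:conc}
\int_{X\setminus X_\eps}|\phi_k|^2\dd v_g\to0\quad\text{for every }\eps>0 .
\end{equation}
For $\alpha>\alpha_c$, Dietze and Read \cite{DR} found a probability density $A$ on $(0,\infty)$ such that
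\begin{equation}\label{eq:DR}
\frac1{N(\lambda)}\sum_{\lambda_k\le\lambda}\int_{X_1}V\Big(\frac u{h(\lambda)},y\Big)|\phi_k|^2\dd v_g\to\int_{[0,\infty)\times M}V(t,y)A(t)\dd t\,\frac{\dd v_G(y)}{v_G(M)}
\end{equation}
for all bounded continuous $V$. Later work treats the average density in the critical case \cite{D1}, its speed of convergence \cite{D2}, and Weyl laws for variable exponents \cite{CDT}.

\medskip

An average such as \eqref{eq:DR} leaves two questions open. What is the transverse profile of a single eigenfunction? How is a single eigenfunction distributed along $M$? The second is the problem of quantum limits and quantum ergodicity left open in \cite{CDHT}.

The answer to the first involves the Friedrichs realisation in $L^2(0,\infty)$ of
\begin{equation}\label{eq:T}
T=-\partial_t^2+\frac{a(a+1)}{t^2}-\frac1{t^{\alpha}},\qquad a=\frac{\alpha(n-1)}4 .
\end{equation}
Its spectrum consists of $[0,\infty)$ and simple eigenvalues $-e_1<-e_2<\dots$ that tend to $0$. The normalised real eigenfunctions $\psi_j$ decay exponentially. By the virial identity,
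\begin{equation}\label{eq:Aj}
A_j(t)=\frac{2-\alpha}{2e_j}\,t^{-\alpha}\psi_j(t)^2
\end{equation}
is a probability density. It has exactly $j-1$ zeros in $(0,\infty)$.

\begin{theorem}\label{thm:profile}
Fix $X$, $u$ and $\bar g$. There is a set $\E\subset(0,2)$ of Hausdorff dimension zero such that for $\alpha\notin\E$ each eigenvalue $\lambda$ can be assigned a \emph{radial order} $j(\lambda)\in\N\cup\{\infty\}$ with the following properties, valid for every orthonormal eigenbasis.
\begin{enumerate}[(i)]
\item Let $j\in\N$. There are normalised $f_k\in L^2(M)$ such that, as $k\to\infty$ with $j(\lambda_k)=j$,
\[
|\phi_k|^2\dd v_g-1_{X_1}h_k^{-1}A_j(u/h_k)|f_k(y)|^2\dd u\dd v_G\to0\quad\text{in total variation.}
\]
\item For every $R>0$,
\[
\lim_{J\to\infty}\ \limsup_{k\to\infty,\ j(\lambda_k)>J}\ \int_{\{u\le Rh_k\}}|\phi_k|^2\dd v_g=0 .
\]
\item Let $j\in\N$ and $L^{\mathrm{cl}}_{0,n}=(4\pi)^{-n/2}\Gamma(1+n/2)^{-1}$. Then
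\[
N_j(\lambda):=\#\{k:\lambda_k\le\lambda,\ j(\lambda_k)=j\}\sim L^{\mathrm{cl}}_{0,n}\,v_G(M)\,e_j^{n/2}\,\lambda^{n/(2-\alpha)} .
\]
If $\alpha>\alpha_c$, then $N_j(\lambda)/N(\lambda)\to p_j:=e_j^{n/2}/\sum_le_l^{n/2}$, and the sum is finite.
\end{enumerate}
\end{theorem}

Thus the vague limit points of the law of $u/h_k$ under $|\phi_k|^2\dd v_g$ are exactly $0,A_1,A_2,\dots$. No sequence of eigenfunctions, however sparse, produces a mixture of them. The density in \eqref{eq:DR} arises only through averaging: by (i) and (iii), $A(t)=\sum_jp_j\int_0^1n\varrho^{n}A_j(\varrho t)\dd\varrho$. The theorem does not decide whether a given $\alpha$ is exceptional. The exceptional set cannot be dropped, as we show by an example in Section \ref{sec:app}.

\medskip

The answer to the second question holds without exceptional parameters. It involves the geodesic flow of $(M,G)$ and requires nothing of the geodesics of $X$.

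\begin{theorem}\label{thm:QE}
\begin{enumerate}[(i)]
\item Let $0<\alpha<2$, and let $\nu$ be a weak limit on $X$ of a subsequence of $|\phi_k|^2\dd v_g$. Then the restriction of $\nu$ to $M$ is the projection of a measure on $S^*M$ that is invariant under the geodesic flow of $G$.
\item Let $\alpha_c\le\alpha<2$, and assume that the geodesic flow of $G$ is ergodic. Then, along a set of indices of density one,
\[
\int_Xf|\phi_k|^2\dd v_g\to\int_Mf\,\frac{\dd v_G}{v_G(M)}\qquad\text{for all }f\in C(X).
\]
\end{enumerate}
\end{theorem}

We prove both parts for pseudodifferential observables on $M$. Together, the two theorems lead to a version of \eqref{eq:DR} without the sum.

\begin{corollary}\label{cor:joint}
Let $\alpha\in(0,2)\setminus\E$ and $j\in\N$, and assume that the geodesic flow of $G$ is ergodic. Along a set of relative density one in $\{k:j(\lambda_k)=j\}$,
\[
\int_{X_1}V(u/h_k,y)|\phi_k|^2\dd v_g\to\int_{[0,\infty)\times M}V(t,y)A_j(t)\dd t\,\frac{\dd v_G(y)}{v_G(M)}
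\]
for all bounded continuous $V$.
\end{corollary}

Quasimodes with profile $A_j$ are easy to write down. The difficulty in Theorem \ref{thm:profile} is the one pointed out by Arnold \cite{Arn}: a true eigenfunction may combine quasimodes of different kinds. Comparison with a separable metric, which underlies \eqref{eq:weyl} and \eqref{eq:DR}, cannot exclude this, because it moves eigenvalues by much more than their spacing. We show that the radial order is visible in the tangential frequency alone, so that different orders decouple up to $O(h^\infty)$. Their eigenvalues then move at different speeds as $\alpha$ varies.

The decoupling follows the pattern of the multiple well analysis of Helffer and Sj\"ostrand \cite{HS}. The idea of varying a parameter to pass from quasimodes to eigenfunctions is due to Hassell \cite{Has}, and was developed in \cite{CdV2,Gom,GH}. The results closest to Theorem \ref{thm:QE} are those of Colin de Verdi\`ere, Hillairet and Tr\'elat for three-dimensional contact structures \cite{CHT1} and for Grushin surfaces \cite[Section 7.7]{CHT2}, whose singular set is a curve. See also \cite{AS} for semiclassical measures of the two-dimensional Grushin operator. Our final use of ergodicity is the classical one of \cite{Shn,Zel,CdV1}.

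\medskip

Section \ref{sec:loc} contains the decoupling estimates. Theorem \ref{thm:profile} is proved in Section \ref{sec:pf1}, and Theorem \ref{thm:QE} and Corollary \ref{cor:joint} in Section \ref{sec:pf2}. In Section \ref{sec:app} we turn to gas planets, for which $\alpha=1$, and prove a version of Theorem \ref{thm:profile} at this fixed exponent.

\section{Localisation in the tangential frequency}\label{sec:loc}

With Section \ref{sec:app} in mind, we allow $g=\Omega\bar g$ with $\Omega=u^{-\alpha}e^{-su}$ and $s\in\R$. The estimates of this section are uniform for $(\alpha,s)$ in a small neighbourhood of any given point. We write $\omega(\eps)$ for any bounded non-decreasing function that tends to $0$ as $\eps\to0$. We fix a smooth non-increasing $\chi=\chi(u)$, equal to $1$ on $[0,1/2]$ and supported in $[0,1)$, and put $\chi_\eps=\chi(u/\eps)$.

\medskip

Choose a smooth metric on $X$ that equals $du^2+G$ on $X_1$. Its volume measure is denoted by $\dd m$, and the $L^2$ norm $\|\cdot\|$ and the space $H^1_0(X)$ refer to it. We often use Hardy's inequality $\|v/u\|\le C\|dv\|$ on $H_0^1(X)$. Write $\dd v_{\bar g}=D\dd m$ and substitute $w=\rho\phi$, where $\rho=D^{1/2}\Omega^{(n-1)/4}$. An integration by parts gives
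\begin{align*}
\int_X|\phi|^2\dd v_g&=W(w):=\int_X\Omega|w|^2\dd m,\\
\int_X|d\phi|_g^2\dd v_g&=Q(w):=\int_X\big(|dw|_{\bar g}^2+q|w|^2\big)\dd m,\qquad q=\rho^{-1}\dv_m\nabla^{\bar g}\rho .
\end{align*}
The potential $q$ is a polynomial in $(\alpha,s)$. By \eqref{eq:reg}, on $X_1$ it has the form $q=u^{-2}(a(a+1)+r)$, where the coefficients of the polynomial $r$ tend to $0$ in $C^\infty(M)$ as $u\to0$.

Hardy's inequality gives $c\|dw\|^2-C\|w\|^2\le Q(w)\le C\|dw\|^2$. If $Q(w)=0$, then $w/\rho$ is constant, and so $w=0$ because $\rho/u\notin L^2$. By compactness,
\begin{equation}\label{eq:coercive}
c\|w\|_{H^1}^2\le Q(w)\le C\|dw\|^2,\qquad w\in H^1_0(X).
\end{equation}
So the form domain is $H_0^1(X)$ for all parameters, and eigenfunctions are the solutions of $Q(w,\cdot)=\lambda W(w,\cdot)$. On $X_1$ we regard $w$ as a function of $u$ with values in $L^2(M,\dd v_G)$. The equation reads
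\begin{equation}\label{eq:ode}
w''=(P(u)+q-\lambda\Omega)w,\qquad P(u)=-\dv_G\nabla^{g_0(u)},\qquad P(0)=\Delta_M .
\end{equation}
H\"older's and Hardy's inequalities give $W(w)\le C\|dw\|^\alpha\|w\|^{2-\alpha}$. The min--max principle and Weyl's law for the smooth metric then yield the crude bound
\begin{equation}\label{eq:crude}
N(\lambda)\le Ch(\lambda)^{-n-1}.
\end{equation}

\medskip

Now let $\lambda$ be large, $h=h(\lambda)$ and $t=u/h$. Let $L:H^1_0\to H^{-1}$ be the operator of the form $h^2(Q-\lambda W)$, and put
\[
\|v\|_1^2=\|v\|^2+\|h\,dv\|^2,\qquad \|v\|_*^2=h^2\lambda W(v)=\int_Xt^{-\alpha}e^{-su}|v|^2\dd m\le C\|v\|_1^2 .
\]
The norm dual to $\|\cdot\|_1$ is $\|\cdot\|_{-1}$. We write $\|\cdot\|_{\V'}$ if only test functions in a subspace $\V$ are used. If $\langle Lv,v\rangle=0$ and $\|v\|_*=1$, then \eqref{eq:coercive} gives
\begin{equation}\label{eq:apriori}
\|v/t\|+\|h\,dv\|\le C,\qquad \|v\|_{H^1}\le Ch^{-1}.
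\end{equation}
On $X_1$ we have $L=L_0+E$ with
\begin{equation}\label{eq:L0}
L_0=T+h^2\Delta_M,\qquad E=h^2(P(u)-\Delta_M)+rt^{-2}+(1-e^{-su})t^{-\alpha}.
\end{equation}
By Hardy's inequality,
\begin{equation}\label{eq:E}
\|Ev\|_{-1}\le\omega(\eps)\|v\|_1\quad\text{if }\supp v\subset X_\eps .
\end{equation}
We consider $L_0$ on the half-cylinder $(0,\infty)\times M$, where $\|v\|_1^2$ is comparable to $\langle(L_0+e_1+1)v,v\rangle$. The spectral theorem gives
\begin{equation}\label{eq:gap}
\|1_{\{|L_0|\ge\delta\}}v\|_1\le C_\delta\|L_0v\|_{-1}.
\end{equation}
If $\supp v\subset X_{1/2}$, the norms of $L_0v$ on $X$ and on the half-cylinder are comparable, since test functions can be multiplied by $\chi$.

The operator $L_0$ fails to be invertible only where $h^2\Delta_M$ is close to $0$ or to one of the $e_j$. The first lemma transfers this to $L$. By a \emph{cut-off} we mean a smooth real function on $[0,\infty)$ that is constant near infinity.

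\begin{lemma}\label{lem:elliptic}
Let $w$ be an eigenfunction with eigenvalue $\lambda$, and let $\theta$ be a cut-off that vanishes near $0$.
\begin{enumerate}[(i)]
\item For $\zeta\in C_c^\infty((0,1))$ there is $c>0$ such that $\|\zeta(u)\theta(\hbar^2\Delta_M)w\|_{H^1}=O(\hbar^\infty)\|w\|_{H^1}$, uniformly for $\hbar^2\lambda\le c$.
\item If $\supp\theta$ contains no $e_j$ and $\|w\|_*=1$, then $\|\chi\theta(h^2\Delta_M)w\|_1=O(h^\infty)$.
\end{enumerate}
\end{lemma}

\begin{proof}
In this proof $L$ is the operator of $\hbar^2(Q-\lambda W)$ and the norms $\|\cdot\|_{\pm1}$ are formed with $\hbar$. In (ii) we take $\hbar=h$. Write $\Theta=\theta(\hbar^2\Delta_M)$, and likewise $\tilde\Theta$ for a second cut-off $\tilde\theta$.

By the semiclassical functional calculus \cite[Chapter 14]{Zw}, $\Theta$ is a pseudodifferential operator whose full symbol is locally constant off $\{|\eta|_G^2\in\supp\theta'\}$. Hence, if $\tilde\theta=1$ near $\supp\theta'$, then in $L^2(M)$ and uniformly in $u$,
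\begin{equation}\label{eq:comm}
\|[\hbar^2P(u),\Theta]f\|+\|[r,\Theta]f\|\le C\hbar\|\tilde\Theta f\|+O(\hbar^\infty)\|f\| .
\end{equation}
For $\zeta\in C_c^\infty([0,1))$, the equation $Lw=0$ gives
\begin{equation}\label{eq:commL}
L\zeta\Theta w=-\hbar^2(2\zeta'\partial_u+\zeta'')\Theta w+\zeta[\hbar^2P(u),\Theta]w+\zeta(\hbar/u)^2[r,\Theta]w .
\end{equation}
Let $\tilde\zeta=1$ near $\supp\zeta$ and $\tilde\theta=1$ near $\supp\theta$. Using Hardy's inequality for the last term, we find
\begin{equation}\label{eq:iterate}
\|L\zeta\Theta w\|_{-1}\le C\hbar\|\tilde\zeta\tilde\Theta w\|_1+O(\hbar^\infty)\|w\|_1 .
\end{equation}

In case (i), the function $v=\zeta\Theta w$ satisfies $\|\hbar\,d_yv\|^2\ge(\inf\supp\theta)\|v\|^2$, and $\hbar^2|q-\lambda\Omega|\le Cc$ on its support. For small $c$ it follows that $\|v\|_1\le C\|Lv\|_{-1}$. The same $c$ works for all cut-offs supported in fixed small neighbourhoods of $\supp\zeta$ and $\supp\theta$. Iterating \eqref{eq:iterate} along nested cut-offs proves (i).

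In case (ii), first let $\zeta$ be supported in $[0,2\eps)$. The spectrum of $L_0$ on the range of $\Theta$ stays away from $0$. So \eqref{eq:gap} and \eqref{eq:E} give $\|v\|_1\le C\|Lv\|_{-1}+C\omega(2\eps)\|v\|_1$. We fix $\eps$ so small that the last term can be absorbed. The same iteration and \eqref{eq:apriori} give $\|\chi_\eps\Theta w\|_1=O(h^\infty)$. Part (i) applies to $\chi-\chi_\eps$, because $h^2\lambda=h^\alpha\to0$.
\end{proof}

For $l\in\N$, choose $\theta_l\in C_c^\infty((0,\infty))$ that equals $1$ near $e_l$ and whose support contains no other $e_i$. For $J\in\N$, choose a cut-off $\theta_{>J}$ that equals $1$ near $[0,e_{J+1}]$ and is supported in $[0,e_J)$. For an eigenfunction with $\|w\|_*=1$ define
\[
w^l=\chi\,\theta_l(h^2\Delta_M)w,\qquad w^{>J}=w-\chi\,(1-\theta_{>J})(h^2\Delta_M)w .
\]
By Lemma \ref{lem:elliptic}(ii), these functions are independent of the cut-offs up to $O(h^\infty)$, and
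\begin{equation}\label{eq:split}
w=w^1+\dots+w^J+w^{>J}+O(h^\infty).
\end{equation}
Such remainders are always measured in $\|\cdot\|_1$. Moreover, each piece is a quasimode:
\begin{equation}\label{eq:quasi}
\|Lw^l\|_{-1}+\|Lw^{>J}\|_{-1}=O(h^\infty).
\end{equation}
To see this, use \eqref{eq:commL} with $\zeta=\chi$ and $\theta=\theta_l$ or $\theta=1-\theta_{>J}$. The first term is negligible by Lemma \ref{lem:elliptic}(i). The other two are negligible by \eqref{eq:comm} and Lemma \ref{lem:elliptic}(ii), since $\supp\theta'$ avoids $0$ and all $e_i$.

\medskip

The next two lemmas determine the shape of the pieces. They also apply to the eigenvalue problem restricted to a range of tangential frequencies. Let $\pi_j$ be the orthogonal projection in $L^2((0,\infty)\times M)$ onto the functions $\psi_j(u/h)f(y)$. It commutes with $L_0$, and is therefore bounded for $\|\cdot\|_1$.

\begin{lemma}\label{lem:band}
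Let $I\subset(0,\infty)$ be a compact interval that has $e_j$ in its interior and contains no other $e_l$. Let $\Pi\le1_I(h^2\Delta_M)$ be a spectral projection of $\Delta_M$, and let $\V=\{v\in H_0^1(X_1):\Pi v=v\}$. Then, as $h\to0$, uniformly in $\Pi$ and $v\in\V$,
\[
\|v-\pi_jv\|_1\le C\|Lv\|_{\V'}+o(1)\|v\|_1 .
\]
\end{lemma}

\begin{proof}
Fix $\eps\le1/2$. Put $\zeta=1-\chi_\eps$, $v_1=\chi_\eps v$ and $v_2=\zeta v$. On the support of $\zeta$ we have $h^2|q-\lambda\Omega|\to0$, while $h^2\Delta_M\ge\min I$ on $\V$. For small $h$ the IMS formula therefore gives
\[
c\|v_2\|_1^2\le\langle Lv_2,v_2\rangle=\Re\langle Lv,\zeta v_2\rangle+\|h\zeta'v\|^2 ,
\]
with $c$ independent of $\eps$. Since $\zeta v_2\in\V$, we obtain $\|v_2\|_1\le C\|Lv\|_{\V'}+C_\eps h\|v\|$.

For a test function $v'$ on the half-cylinder we have $\chi\Pi v'\in\V$ and
\[
\langle L_0v_1,v'\rangle=\langle Lv-Lv_2-Ev_1,\chi\Pi v'\rangle .
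\]
Hence $\|L_0v_1\|_{-1}\le C(\|Lv\|_{\V'}+\|v_2\|_1+\omega(\eps)\|v\|_1)$. On the range of $(1-\pi_j)\Pi$ the spectrum of $L_0$ stays away from $0$, so \eqref{eq:gap} gives $\|(1-\pi_j)v_1\|_1\le C\|L_0v_1\|_{-1}$. Now let $h\to0$ and then $\eps\to0$.
\end{proof}

\begin{lemma}\label{lem:tail}
Given $(\alpha_0,s_0)$ and $R,\eta>0$, there are $\delta,C>0$ with the following property. Let $h$, $|\alpha-\alpha_0|$ and $|s-s_0|$ be at most $\delta$. Let $\Pi\le1_{[0,\delta]}(h^2\Delta_M)$ be a spectral projection of $\Delta_M$, and let $\V=\{v\in H^1_0(X):\Pi v=v\text{ on }X_{1/2}\}$. Then for $v\in\V$,
\[
\|1_{\{t\le R\}}v\|_*\le\eta\big(\|v\|_*+\|h\,dv\|\big)+C\|Lv\|_{\V'} .
\]
\end{lemma}

\begin{proof}
Let $T_0$ be the operator \eqref{eq:T} at $\alpha_0$, and put $|f|_R^2=\int_0^Rt^{-\alpha_0}|f|^2\dd t$. The solutions of $T_0f=0$ that are $H^1$ near $0$ and vanish there are the multiples of
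\[
f_0(t)=\sqrt t\,J_{\frac{2a_0+1}{2-\alpha_0}}\Big(\frac{2t^{1-\alpha_0/2}}{2-\alpha_0}\Big),\qquad a_0=\frac{\alpha_0(n-1)}4 .
\]
By the asymptotics of the Bessel function, $|f_0|_{R'}^2$ grows like $(R')^{1-\alpha_0/2}$. Choose $R'>R$ with $|f_0|_R\le\eta|f_0|_{R'}$.

The map $T_0:\{f\in H^1(0,R'):f(0)=0\}\to H^{-1}(0,R')$ is Fredholm, because on $H^1_0(0,R')$ it is a compact perturbation of an isomorphism. So every $f$ in its domain can be written as $f=cf_0+f_1$ with $\|f_1\|_{H^1}\le C\|T_0f\|_{H^{-1}}$. Consequently
\begin{equation}\label{eq:1d}
|f|_R\le\eta|f|_{R'}+2|f_1|_{R'}\le\eta|f|_{R'}+C\|T_0f\|_{H^{-1}(0,R')} .
\end{equation}

Let $\delta R'\le1/2$. We apply \eqref{eq:1d} to $t\mapsto v(ht,y)$ and take the $L^2$ norm in $y$. To estimate $T_0v$ in $L^2(M;H^{-1}(0,R'))$, it suffices to use test functions $v'=\Pi v'$ supported in $\{t\le R'\}$. These belong to $\V$ and satisfy $\|h\,d_yv'\|^2\le\delta\|v'\|^2$. We have
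\[
T_0=L-h^2\Delta_M-E-(T-T_0).
\]
On $\{t\le R'\}$ the last three terms contribute at most $\omega(\delta)\|h\,dv\|\,\|v'\|_1$ to $\langle T_0v,v'\rangle$, by Hardy's inequality. Here $\omega$ depends on $R'$. Finally, $|t^{-\alpha}e^{-su}-t^{-\alpha_0}|\le\omega(\delta)t^{-2}$ for $t\le R'$, so changing the weight in \eqref{eq:1d} costs another $\omega(\delta)\|h\,dv\|$. The claim follows for small $\delta$.
\end{proof}

\section{Proof of Theorem \ref{thm:profile}}\label{sec:pf1}

In this section $s=0$, and a dot denotes the derivative in $\alpha$. We attach an auxiliary eigenvalue problem to each term of \eqref{eq:split} and show that their spectra rarely come close.

Fix $\alpha_0$ and $J$, and let $l$ range over the $J+1$ labels $1,\dots,J,{>}J$. Choose disjoint compact intervals $I_l\subset[0,\infty)$ such that, at $\alpha_0$, $I_l$ is a neighbourhood of $e_l$ for $l\le J$ and $I_{>J}$ is a neighbourhood of $[0,e_{J+1}]$ in $[0,\infty)$. Take $\theta_l$ supported in the relative interior of $I_l$. For small $\kappa>0$ and $m\in\N$ put
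\[
\hbar_m=e^{-\kappa m},\qquad\Pi_l=1_{I_l}(\hbar_m^2\Delta_M).
\]
Let $\V_l$ be the space built from $\Pi_l$ as in Lemma \ref{lem:band} if $l\le J$, and as in Lemma \ref{lem:tail} for the label ${>}J$. These spaces depend on $m$ but not on $\alpha$.

We record an eigenvalue $\lambda$ by the number $\tau=-\log h(\lambda)=(\log\lambda)/(2-\alpha)$. Let $\tau_{l,1}(\alpha)\le\tau_{l,2}(\alpha)\le\dots$ record the eigenvalues of $Q$ relative to $W$ on $\V_l$. Both forms are bounded on $\V_l$ and analytic in $\alpha$, $Q$ is coercive and $W$ is compact. By analytic perturbation theory \cite[Chapter VII]{Kato}, each $\tau_{l,i}$ is continuous and piecewise analytic, and on each piece
\begin{equation}\label{eq:HF}
\dot\lambda/\lambda=\dot Q(v)/Q(v)-\dot W(v)/W(v)
\end{equation}
for an eigenvector $v\in\V_l$. We call $[\kappa(m-4),\kappa(m+4)]$ the \emph{window}.

\begin{lemma}\label{lem:speed}
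Let $j\in\N$. For every $\alpha_0$ outside a countable set there are $J\ge j$, $\kappa>0$, an interval $U$ around $\alpha_0$, signs $\sigma_l\in\{\pm1\}$ and $c,C>0$ such that the following holds for large $m$. At almost every $\alpha\in U$, the eigenvalues that lie in the window satisfy
\begin{equation}\label{eq:speed}
|\dot\tau_{j,i}|\le C,\qquad\sigma_l\,(\dot\tau_{l,i'}-\dot\tau_{j,i})\ge c\,\hbar_m\quad\text{for }l\ne j .
\end{equation}
Both $\kappa$ and $U$ may be taken arbitrarily small.
\end{lemma}

The proof gives the lower bound $c$. We state the weaker bound because it is sufficient, and it is the one available in Section \ref{sec:app}.

\begin{proof}
Each $e_l$ is a simple eigenvalue of an analytic family, and so is analytic in $\alpha\in(0,2)$. We claim that $e_l\to1$ as $\alpha\to0$. Indeed, $t^{-\alpha}\le1+\frac\alpha2t^{-2}$ and Hardy's inequality give $T\ge-1$ for $\alpha\le1/2$. On every finite-dimensional subspace of $C_c^\infty(0,\infty)$ the form of $T$ tends to that of $-\partial_t^2-1$, so the min--max principle gives $\liminf e_l\ge1$.

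For $l\ne j$ the ratio $e_l/e_j$ thus tends to $1$ without ever being equal to $1$. It is therefore not constant. Excluding a countable set of $\alpha_0$, we may assume that
\begin{equation}\label{eq:distinct}
\dot e_l/e_l\ne\dot e_j/e_j\quad\text{at }\alpha_0\text{ for all }l\in\N\setminus\{j\}.
\end{equation}

Normalise the eigenvector in \eqref{eq:HF} by $\|v\|_*=1$, so that $h^2Q(v)=1$. Since $\dot\Omega=-\Omega\log u$ and $\log t=\log u+\tau$, we find
\begin{equation}\label{eq:taudot}
(2-\alpha)\dot\tau=\int_X\big(h^2\dot q+t^{-\alpha}\log t\big)|v|^2\dd m .
\end{equation}
The weight on the right is $O(1+t^{-2})$, so the integral is a bounded quadratic form for $\|\cdot\|_1$.

Let $l\le J$. If $\kappa$ and $U$ are small, Lemma \ref{lem:band} applies throughout the window, with a slight enlargement of $I_l$. It gives $\|v-\pi_lv\|_1=o(1)\|v\|_1$. Since $\|\pi_lv\|_1\le C\|1_{X_1}\pi_lv\|_*$, it follows that $\|v\|_1\le C$. We may therefore replace $v$ by $\pi_lv$ in \eqref{eq:taudot}. Using $\dot r\to0$ at the boundary and \eqref{eq:Aj}, we obtain
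\begin{equation}\label{eq:bandspeed}
\dot\tau_{l,i}=\frac{\langle\dot T\psi_l,\psi_l\rangle}{(2-\alpha)\int t^{-\alpha}\psi_l^2\dd t}+o(1)=-\frac{\dot e_l}{2e_l}+o(1)\qquad(m\to\infty).
\end{equation}

Now consider the label ${>}J$. By \eqref{eq:apriori}, the term $h^2\dot q=O(t^{-2})$ and the region $t\le1$ contribute at most a constant $C_0$ to \eqref{eq:taudot} in absolute value, and $C_0$ does not depend on $J$. Choose $R>1$ such that
\[
\tfrac12\log R-C_0>2+|\dot e_j/e_j|\quad\text{near }\alpha_0 .
\]
Apply Lemma \ref{lem:tail} with $\eta$ so small that it gives $\|1_{\{t\le R\}}v\|_*^2\le1/2$. Its hypotheses hold in the window if we choose $J\ge j$ with $2e_J(\alpha_0)\le\delta$, then $e^{8\kappa}\le2$, $U$ small and $m$ large. Then \eqref{eq:taudot} yields $\dot\tau_{>J,i'}\ge1+|\dot e_j/2e_j|$. Together with \eqref{eq:bandspeed} and \eqref{eq:distinct}, this proves \eqref{eq:speed} after shrinking $U$.
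\end{proof}

\begin{lemma}\label{lem:dich}
There is a set $\E$ of Hausdorff dimension zero such that for $\alpha\notin\E$ and $j\in\N$ there is a subset $\Sigma_j$ of the spectrum with the following property. Every eigenfunction with eigenvalue $\lambda$ and $\|w\|_*=1$ satisfies
\[
w=w^j+O(h^\infty)\ \text{ if }\lambda\in\Sigma_j,\qquad w^j=O(h^\infty)\ \text{ if }\lambda\notin\Sigma_j .
\]
\end{lemma}

\begin{proof}
A countable union of sets of dimension zero has dimension zero. So it suffices to treat one $j$ and one interval $U$ from Lemma \ref{lem:speed}. We may assume that $C|U|<\kappa$, with $C$ from \eqref{eq:speed}.

For an integer $K\ge2$, let $\E_{m,K}$ be the set of $\alpha\in U$ such that
\[
|\tau_{j,i}(\alpha)-\kappa m|\le2\kappa\quad\text{and}\quad|\tau_{l,i'}(\alpha)-\tau_{j,i}(\alpha)|\le2\hbar_m^K
\]
for some $l\ne j$ and some $i,i'$. By \eqref{eq:crude} and the min--max principle, only $O(\hbar_m^{-2n-2})$ triples $(l,i,i')$ can occur. Fix one that does. The first bound in \eqref{eq:speed} keeps $\tau_{j,i}$ within $3\kappa$ of $\kappa m$ on all of $U$. Hence $F=\sigma_l(\tau_{l,i'}-\tau_{j,i})$ satisfies $\dot F\ge c\hbar_m$ almost everywhere on $\{|F|<\kappa\}$. In particular $F$ passes through $(-\kappa,\kappa)$ at most once, and $\{|F|\le2\hbar_m^K\}$ is an interval of length $O(\hbar_m^{K-1})$.

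Thus $\E_{m,K}$ is covered by $O(\hbar_m^{-2n-2})$ intervals of length $O(\hbar_m^{K-1})$. As $\hbar_m$ decreases geometrically, $\limsup_m\E_{m,K}$ has Hausdorff dimension at most $(2n+2)/(K-1)$. Hence $\bigcap_K\limsup_m\E_{m,K}$ has dimension zero.

Let $\alpha\in U$ lie outside this set, and fix $K$ with $\alpha\notin\E_{m,K}$ for all large $m$. Given a large eigenvalue $\lambda$ of $(X,g)$, recorded by $\tau$, choose $m$ with $|\tau-\kappa m|\le\kappa$. For small $\kappa$ we have $w^l\in\V_l$ for every label $l$. We claim that
\begin{equation}\label{eq:far}
|\tau-\tau_{l,i}|\ge\hbar_m^K\ \text{ for all }i\quad\Longrightarrow\quad w^l=O(h^\infty).
\end{equation}
Indeed, the eigenvalues $\lambda'$ on $\V_l$ then satisfy $|1-\lambda/\lambda'|\ge ch^K$. Expanding in a $Q$-orthonormal eigenbasis of $\V_l$ and using $Q(v)\ge c\|v\|_1^2$, we get $\|v\|_1\le Ch^{-K-2}\|Lv\|_{-1}$ for $v\in\V_l$. Now \eqref{eq:quasi} gives \eqref{eq:far}.

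Put $\lambda$ in $\Sigma_j$ if $|\tau-\tau_{j,i}|<\hbar_m^K$ for some $i$. If $\lambda\notin\Sigma_j$, then \eqref{eq:far} applies to $l=j$. If $\lambda\in\Sigma_j$, it applies to every $l\ne j$, because $\alpha\notin\E_{m,K}$. We conclude with \eqref{eq:split}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:profile}]
Let $\alpha\notin\E$ and define $j(\lambda)=\min\{j:\lambda\in\Sigma_j\}$, with $\min\emptyset=\infty$. For $l\ne j$, the functions $w^l$ and $w^j$ are $W$-orthogonal when their cut-offs have disjoint supports. So $\Sigma_l\cap\Sigma_j$ is finite, and $\{\lambda:j(\lambda)=j\}$ differs from $\Sigma_j$ by a finite set.

If $\|w\|_*=1$, the probability measure of the eigenfunction is $t^{-\alpha}|w|^2\dd m$. For $j(\lambda)=j$, Lemmas \ref{lem:dich} and \ref{lem:band} and \eqref{eq:quasi} give
\begin{equation}\label{eq:shape}
\|w-1_{X_1}\pi_jw^j\|_*\to0 .
\end{equation}
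Here $\|w^j\|_1$ is bounded, as in the proof of Lemma \ref{lem:speed}. This proves (i).

If $j(\lambda)>J$, then $w=w^{>J}+O(h^\infty)$. Given $R$ and $\eta$, Lemma \ref{lem:tail} applies to $w^{>J}$ as soon as $e_J\le\delta$. With \eqref{eq:apriori} and \eqref{eq:quasi} it gives $\|1_{\{t\le R\}}w\|_*\le C\eta+o(1)$. This proves (ii).

\medskip

For (iii), put $w_k=\rho\phi_k$, so that $W(w_k)=1$. Let $(Y_i)$ be an orthonormal eigenbasis of $\Delta_M$ with eigenvalues $\mu_1\le\mu_2\le\dots$. For $\mu_i>0$ define
\[
\tilde h_i=(e_j/\mu_i)^{1/2},\qquad\tilde\lambda_i=\tilde h_i^{\alpha-2},\qquad v_i=c_i\,\chi(2u)\,\psi_j(u/\tilde h_i)\,Y_i(y),
\]
where $c_i$ is chosen so that $W(v_i)=1$. The $v_i$ are $W$-orthonormal. By Weyl's law on $M$, the counting function $\tilde N$ of the $\tilde\lambda_i$ has the asymptotics claimed for $N_j$.

Put $b_{ki}=|W(w_k,v_i)|^2$. Fix a small $\eps>0$, and write $k\sim i$ if $j(\lambda_k)=j$ and $|\log(\lambda_k/\tilde\lambda_i)|\le\eps$. We claim that
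\begin{equation}\label{eq:rows}
\sum_{i:\,k\sim i}b_{ki}\to1\quad(k\to\infty,\ j(\lambda_k)=j),\qquad\qquad\sum_{k:\,k\sim i}b_{ki}\to1\quad(i\to\infty).
\end{equation}
For the first limit, note that $\pi_jw_k^j$ is a combination of the functions $\psi_j(u/h_k)Y_i$ with $h_k^2\mu_i\in\supp\theta_j$. If $\supp\theta_j$ is small, then $\tilde h_i/h_k$ is as close to $1$ as we wish for these $i$. Dilations are strongly continuous on $L^2(t^{-\alpha}\dd t)$, so the limit follows from \eqref{eq:shape}.

For the second limit take $h=\tilde h_i$. Then $L_0$ annihilates $\psi_j(u/h)Y_i$. Formula \eqref{eq:L0}, the exponential decay of $\psi_j$ and $\psi_j'$, and Hardy's inequality give $|\langle Lv_i,v'\rangle|\le o(1)\|v_i\|_*\|h\,dv'\|$ for all $v'\in H_0^1(X)$. Expanded in the basis $(w_k)$, this says that
\[
\sum_k\frac{(\lambda_k-\tilde\lambda_i)^2}{\lambda_k\tilde\lambda_i}\,b_{ki}\to0 .
\]
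So the indices with $|\log(\lambda_k/\tilde\lambda_i)|>\eps$ contribute $o(1)$ to $\sum_kb_{ki}=1$. For the other indices $\theta_j(h_k^2\mu_i)=1$, if $\theta_j$ is fixed and $\eps$ is small. Hence $W(w_k,v_i)=W(w_k^j,v_i)$, which is $O(h^\infty)$ unless $j(\lambda_k)=j$. By \eqref{eq:crude} there are only polynomially many such indices. This proves \eqref{eq:rows}.

All row and column sums of $(b_{ki})$ are at most $1$. Summing \eqref{eq:rows} therefore gives
\[
(1-o(1))N_j(\lambda)\le\tilde N(e^\eps\lambda),\qquad(1-o(1))\tilde N(\lambda)\le N_j(e^\eps\lambda).
\]
Letting $\eps\to0$, we obtain $N_j\sim\tilde N$.

Finally, let $\alpha>\alpha_c$. By \eqref{eq:weyl}, $N_j/N\to c'e_j^{n/2}$ with $c'>0$ independent of $j$, and clearly $c'\sum_je_j^{n/2}\le1$. Since $h_k\ge h(\lambda)$ for $\lambda_k\le\lambda$, part (ii) and \eqref{eq:DR} give $c'\sum_je_j^{n/2}\ge\int_0^RA\dd t$ for every $R$. Hence $c'\sum_je_j^{n/2}=1$.
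\end{proof}

\section{Proof of Theorem \ref{thm:QE}}\label{sec:pf2}

In this section $w_k=\rho\phi_k$, and $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ refer to $L^2(M)$ at fixed $u$. We write $\Psi^i$ for the classical pseudodifferential operators of order $i$ on $M$, and $\Lambda=(1+\Delta_M)^{1/2}$. The parameter $\eps$ runs through $\frac12,\frac14,\frac18,\dots$.

In the critical case the mass is spread over many scales \cite{D1}, so we do not rescale. Instead, a virial identity shows that the mass at the boundary is proportional to the tangential energy. A second identity shows that this energy is invariant under the flow.

\begin{lemma}\label{lem:inv}
Every subsequence of $(w_k)$ has a further subsequence for which there is a finite positive measure $\sigma$ on $S^*M$, invariant under the geodesic flow, such that
\begin{equation}\label{eq:sigma}
\lim_{\eps\to0}\limsup_{k\to\infty}\Big|\int_0^1\chi_\eps\Omega\langle Bw_k,w_k\rangle\dd u-\int_{S^*M}b\dd\sigma\Big|=0
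\end{equation}
for every $B\in\Psi^0$ with principal symbol $b$.
\end{lemma}

\begin{proof}
We omit the index $k$. Put $z=\lambda^{-1/2}\Lambda w$ and
\[
\mathfrak e(u)=\lambda^{-1}\big(\|w'\|^2+\|\Lambda w\|^2+u^{-2}\|w\|^2\big)+\Omega\|w\|^2 .
\]
By \eqref{eq:coercive}, $\int_0^1\mathfrak e\dd u\le C$. We may therefore assume that $\mathfrak e\dd u$ converges weakly on $[0,1]$. Let $\gamma(\eps)$ be the mass that the limit gives to $(0,\eps]$. Then $\gamma(\eps)\to0$ as $\eps\to0$.

The sequence $z$ is bounded in $L^2(X_1)$, and $\Lambda^{-1}z\to0$ there. By G\aa rding's inequality and a diagonal argument, we may assume that there are positive measures $\nu_\eps$ on $S^*M$ with
\[
\int_0^1\chi_\eps\langle Bz,z\rangle\dd u\to\int b\dd\nu_\eps\qquad\text{for all }B\in\Psi^0 .
\]
They decrease to a measure $\nu_0$ as $\eps\to0$. We set $\sigma=\frac2{2-\alpha}\nu_0$.

\medskip

To prove \eqref{eq:sigma}, we may take $B$ self-adjoint. Define
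\[
\Phi=u\Big(\langle Bw',w'\rangle-\Re\langle BPw,w\rangle-\big(a(a+1)u^{-2}-\lambda\Omega\big)\langle Bw,w\rangle\Big)-\Re\langle Bw,w'\rangle .
\]
We differentiate, using \eqref{eq:ode} and $u\Omega'=-(\alpha+su)\Omega$. This gives
\begin{align*}
\Phi'={}&(2-\alpha)\lambda\Omega\langle Bw,w\rangle-2\Re\langle BPw,w\rangle\\
&+\Re\Big(u\langle[B,P]w,w'\rangle-\langle BuP'w,w\rangle+\frac2u\langle Brw,w'\rangle-\frac1{u^2}\langle Brw,w\rangle\Big)-su\lambda\Omega\langle Bw,w\rangle .
\end{align*}
By \eqref{eq:reg} the second line is bounded by $\omega(u)\lambda\mathfrak e(u)$. Moreover,
\[
\lambda^{-1}\Re\langle BPw,w\rangle=\langle Bz,z\rangle+O\big(\omega(u)\|z\|^2+\|z\|\,\|\Lambda^{-1}z\|\big).
\]
Since $|\Phi|\le C\lambda u\,\mathfrak e$, the function $\Phi/u$ is integrable. So $\Phi$ tends to $0$ along a sequence $u\to0$, and an integration by parts produces no boundary term:
\[
\lambda^{-1}\Big|\int_0^1\chi_\eps\Phi'\dd u\Big|=\lambda^{-1}\Big|\int_0^1\chi_\eps'\Phi\dd u\Big|\le C\int_{\eps/2}^\eps\mathfrak e\dd u .
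\]
It follows that
\[
\limsup_{k\to\infty}\Big|(2-\alpha)\int_0^1\chi_\eps\Omega\langle Bw,w\rangle\dd u-2\int b\dd\nu_\eps\Big|\le\omega(\eps)+C\gamma(\eps),
\]
which proves \eqref{eq:sigma}.

\medskip

It remains to show that $\nu_0$ is invariant. Let $b\in C^\infty(S^*M)$ be real, and let now $B\in\Psi^1$ be symmetric with principal symbol $|\eta|_Gb$. The operator $\tilde B=\Lambda^{-1}i[\Delta_M,B]\Lambda^{-1}\in\Psi^0$ has principal symbol $2\mathsf Hb$, where $\mathsf H$ generates the geodesic flow.

Fix $\eps$ and a non-decreasing cut-off $\theta$ with $\theta=0$ on $[0,1]$ and $\theta=1$ on $[2,\infty)$. Write $S_\hbar=\theta(\hbar^2\Delta_M)$. We take $\hbar^2=c/\lambda$, where $c=c(\eps)$ is given by Lemma \ref{lem:elliptic}(i) for some $\zeta$ equal to $1$ near $[\eps/2,\eps]$. For $0<\hbar'<\hbar$ put $S=S_\hbar-S_{\hbar'}$. The operators $S$ form a bounded family in the class $\Psi^0_{1,0}(M)$, by the functional calculus for symbols \cite[Chapter XII]{Tay}. By \eqref{eq:ode}, the function $F=2\Im\langle SBSw,w'\rangle$ satisfies
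\[
-F'=\langle i[P+u^{-2}r,SBS]w,w\rangle=\lambda\langle\tilde BSz,Sz\rangle+O\big(\omega(u)\lambda\mathfrak e\big).
\]
The error is uniform in $\hbar$ and $\hbar'$, because $[P-\Delta_M,SBS]:H^1\to H^{-1}$ and $[r,SBS]:L^2\to L^2$ have norm at most $\omega(u)$.

The operator $SBS$ is bounded on $L^2(M)$, so $F/u$ is integrable and again there is no boundary term at $u=0$. Since $0\le S\le S_\hbar$, Lemma \ref{lem:elliptic}(i) gives $\int|\chi_\eps'F|\dd u=O(\lambda^{-\infty})$, uniformly in $\hbar'$. We integrate against $\chi_\eps$, let $\hbar'\to0$, and then let $k\to\infty$. The result is
\begin{equation}\label{eq:almostinv}
\limsup_{k\to\infty}\Big|\int_0^1\chi_\eps\langle\tilde BS_\hbar z,S_\hbar z\rangle\dd u\Big|\le\omega(\eps).
\end{equation}

To remove $S_\hbar$, note that $\|(1-S_\hbar)z\|^2$ is bounded both by $\mathfrak e$ and by $C_\eps\|w\|^2$. Also $\int_0^{\eps'}\|w\|^2\dd u\le C(\eps')^\alpha$, as $W(w)=1$. We use the second bound for $u<\eps'$ and the first for $u\ge\eps'$. Letting $\eps'\to0$ after $k\to\infty$, we get
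\[
\limsup_{k\to\infty}\int_0^1\chi_\eps\|(1-S_\hbar)z\|^2\dd u\le\gamma(\eps).
\]
Thus \eqref{eq:almostinv} gives $|\int\mathsf Hb\dd\nu_\eps|\le\omega(\eps)+C\gamma(\eps)^{1/2}$. Letting $\eps\to0$, we conclude that $\int\mathsf Hb\dd\nu_0=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:QE}]
Part (i) is Lemma \ref{lem:inv} for multiplication operators $B=f(y)$.

For (ii), let $\sigma_L$ be the normalised Liouville measure on $S^*M$, and put $\mathcal I_k(B)=W(B\chi w_k,\chi w_k)$ for $B\in\Psi^0$. We first show that for every $K\ge1$,
\begin{equation}\label{eq:upper}
\limsup_{\lambda\to\infty}\frac1{N(\lambda)}\sum_{\lambda_k\le\lambda}|\mathcal I_k(B)|^2\le C_K\int|b|^2\dd\sigma_L+\frac CK\|B\|^2 ,
\end{equation}
with constants independent of $B$.

Consider the form $Q_0(v)=\int_0^1(\|v'\|^2+\|\Lambda v\|^2)\dd u$ with domain $H^1_0(X_1)$ in $L^2(X_1,\Omega\dd m)$. Let $\Gamma$ be its spectral projection onto $[0,K\lambda]$. Since $Q_0(\chi w_k)\le C\lambda_k$, we have $W((1-\Gamma)\chi w_k)\le C/K$ for $\lambda_k\le\lambda$. The form $Q_0$ separates variables. Let $n_i$ be the number of its eigenvalues in $[0,K\lambda]$ that belong to the eigenfunction $Y_i$ of $\Delta_M$. As the $w_k$ are $W$-orthonormal,
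\[
\sum_kW(B\Gamma\chi w_k)\le\|B\Gamma\|_{\mathrm{HS}}^2=\sum_in_i\|BY_i\|^2 .
\]
The sequence $n_i$ is non-increasing. Calogero's bound \cite[Theorem XIII.9]{RS} gives $n_1\le C\int_0^1(K\lambda u^{-\alpha})^{1/2}\dd u=o(N(\lambda))$. The min--max principle and \eqref{eq:weyl} give $\sum_in_i\le N(CK\lambda)\le C_KN(\lambda)$. By the local Weyl law on $M$ \cite[Chapter 15]{Zw}, the Ces\`aro means of $\|BY_i\|^2$ tend to $\int|b|^2\dd\sigma_L$. Summation by parts therefore yields
\[
\sum_in_i\|BY_i\|^2\le\Big(C_K\int|b|^2\dd\sigma_L+o(1)\Big)N(\lambda).
\]
Since $|\mathcal I_k(B)|^2\le W(B\chi w_k)$, this proves \eqref{eq:upper}.

Now let $\int b\dd\sigma_L=0$. Let $b_R$ be the average of $b$ along the flow over the times $[0,R]$. Choose $B_R\in\Psi^0$ with principal symbol $b_R$ and $\|B_R\|\le\sup|b|+1$. Consider the set of density one on which \eqref{eq:conc} holds. By Lemma \ref{lem:inv}, every sequence in this set has a subsequence along which $\mathcal I_k(B-B_R)$ tends to the integral of $b-b_R$ against an invariant measure. That integral is $0$, so $\mathcal I_k(B-B_R)\to0$ along the whole set. Applying \eqref{eq:upper} to $B_R$, we find
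\[
\limsup_{\lambda\to\infty}\frac1{N(\lambda)}\sum_{\lambda_k\le\lambda}|\mathcal I_k(B)|^2\le C_K\int|b_R|^2\dd\sigma_L+\frac CK(\sup|b|+1)^2 .
\]
We let $R\to\infty$, using the mean ergodic theorem, and then $K\to\infty$. Since $\mathcal I_k(1)\to1$ along the same set, we have shown that for every $B\in\Psi^0$,
\[
\frac1{N(\lambda)}\sum_{\lambda_k\le\lambda}\Big|\mathcal I_k(B)-\int b\dd\sigma_L\Big|^2\to0 .
\]
Apply this to a countable set of smooth functions that is dense in $C(M)$. The usual diagonal extraction \cite[Chapter 15]{Zw} and \eqref{eq:conc} give (ii).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:joint}]
By Theorem \ref{thm:profile}(i), property \eqref{eq:conc} holds along the indices of order $j$. We repeat the preceding proof for these indices, with $N_j$ in place of $N$, and with $\Gamma$ the projection onto the span of $\{v_i:\tilde\lambda_i\le2\lambda\}$. By \eqref{eq:rows}, $W((1-\Gamma)\chi w_k)\to0$ as $k\to\infty$, uniformly in $\lambda\ge\lambda_k$. By Theorem \ref{thm:profile}(iii) and the local Weyl law,
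\[
\|B\Gamma\|_{\mathrm{HS}}^2=\sum_{\tilde\lambda_i\le2\lambda}\|BY_i\|^2\le\Big(C\int|b|^2\dd\sigma_L+o(1)\Big)N_j(\lambda).
\]
So the analogue of \eqref{eq:upper} holds, and $|f_k|^2\dd v_G$ tends weakly to $\dd v_G/v_G(M)$ along a set of relative density one. Theorem \ref{thm:profile}(i) now gives the claim.
\end{proof}

\section{Application to acoustic modes in gas planets}\label{sec:app}

Sound waves in a gas planet are modelled by the Laplacian of the Euclidean metric divided by the square of the sound speed. For a polytropic equation of state this metric has the form \eqref{eq:metric} with $\alpha=1$, see \cite{dHIKM,CDHT}. In a spherically symmetric planet, modes are labelled by their number of radial nodes. Theorem \ref{thm:profile} provides such a label in the absence of symmetry, but it says nothing about the single value $\alpha=1$. We now fix $\alpha=1$ and vary the sound speed instead, multiplying it by $e^{su/2}$.

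For $\alpha=1$, the operator $T$ is a radial hydrogen operator with $a=(n-1)/4$. In terms of Laguerre polynomials,
\begin{equation}\label{eq:hydrogen}
e_j=\frac1{4(j+a)^2},\qquad A_j(t)=\mathrm{const}\cdot t^{2a+1}e^{-t/(j+a)}L_{j-1}^{(2a+1)}\Big(\frac t{j+a}\Big)^2 .
\end{equation}

\begin{theorem}\label{thm:planet}
Fix $X$, $u$ and $\bar g$. For all $s\in\R$ outside a set of Hausdorff dimension zero, the conclusions of Theorem \ref{thm:profile} hold for the metric $u^{-1}e^{-su}\bar g$, with $h_k=1/\lambda_k$ and with $e_j$, $A_j$ given by \eqref{eq:hydrogen}. If the geodesic flow of $G$ is ergodic, the conclusion of Corollary \ref{cor:joint} holds as well.
\end{theorem}

\begin{proof}
Sections \ref{sec:loc} and \ref{sec:pf2} cover these metrics. A change of the transverse coordinate, $u\mapsto u+O(u^2)$, brings them into the form \eqref{eq:metric} near $M$, so \eqref{eq:weyl}--\eqref{eq:DR} apply too. In Section \ref{sec:pf1}, the choice of $\alpha$ as the parameter entered only through Lemma \ref{lem:speed}. It therefore suffices to prove \eqref{eq:speed} near every $s_0$, with the dot now denoting the derivative in $s$.

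We have $\dot\Omega=-u\Omega$ and $\log\rho=\frac12\log D-a\log u-asu$. Hence $u\dot q$ is bounded on $X$ and tends to $2a^2$ at the boundary. For $\|v\|_*=1$, formula \eqref{eq:HF} becomes
\[
\dot\tau=h\int_X\big(u\dot q+te^{-su}\big)\,t^{-1}|v|^2\dd m .
\]
The integral is a bounded quadratic form for $\|\cdot\|_1$. By \eqref{eq:Aj}, $\int tA_l\dd t=1/(2e_l)$. For $l\le J$, Lemma \ref{lem:band} therefore gives
\[
\dot\tau_{l,i}=h\big(2a^2+2(l+a)^2+o(1)\big).
\]
The limits in the brackets are distinct. For the label ${>}J$, Lemma \ref{lem:tail} gives $\dot\tau\ge h(R/2-C_0)$ once $J$ is large in terms of $R$, with $C_0$ independent of $R$ and $J$. Choose $R$ with $R/2-C_0>2a^2+2(j+a)^2+1$. In the window we have $e^{-4\kappa}\le h/\hbar_m\le e^{4\kappa}$, so \eqref{eq:speed} follows for small $\kappa$.
\end{proof}

For a three-dimensional planet $n=2$, and the proportion $p_j$ of modes of order $j$ is proportional to $(4j+1)^{-2}$. About $53$ per cent of all modes thus have the nodeless profile $A_1$, whatever the shape and the interior of the planet.

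\medskip

We end with an example showing that the exceptional sets in Theorems \ref{thm:profile} and \ref{thm:planet} can be non-empty. Take the unit ball in $\R^3$ with $g=|dz|^2/(1-|z|^2)$. Near the boundary this is of the form \eqref{eq:metric} with $\alpha=1$ and $u=\frac14(\arccos|z|)^2$. (Multiplying $g$ by a constant makes the collar wide enough and does not change $u/h$.) The Laplacian is $-(1-|z|^2)\nabla^2-z\cdot\nabla$. In terms of Jacobi polynomials and spherical harmonics $Y_\ell$ of degree $\ell$, it has the eigenfunctions and eigenvalues
\[
\phi_{j,\ell}=(1-|z|^2)^{3/2}P_{j-1}^{(3/2,\,\ell+1/2)}(2|z|^2-1)\,|z|^\ell\,Y_\ell,\qquad\lambda_{j,\ell}=(4j+1)\ell+(2j+1)^2 .
\]
By the classical limit from Jacobi to Laguerre polynomials, $\phi_{j,\ell}$ has the profile $A_j$ as $\ell\to\infty$. Now $\lambda_{1,9i+5}=\lambda_{2,5i+1}=45i+34$ for every $i$. The sum of the two normalised eigenfunctions is again an eigenfunction. Since their spherical harmonics are orthogonal, its limiting profile is $\frac12(A_1+A_2)$, which is none of the $A_j$.

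The same example shows that Theorem \ref{thm:QE}(i) cannot be improved in general. By a theorem of Jakobson and Zelditch \cite{JZ}, every invariant probability measure on $S^*S^2$ is the semiclassical measure of a sequence of spherical harmonics. Its projection to the boundary is then the quantum limit of the corresponding $\phi_{1,\ell}$.

\begin{thebibliography}{99}

\bibitem{AS} V.~Arnaiz, C.~Sun, \textit{Sharp resolvent estimate for the Baouendi--Grushin operator and applications}, arXiv:2201.08189 (2022).

\bibitem{Arn} V.~I. Arnold, \textit{Modes and quasimodes}, Funct. Anal. Appl. \textbf{6}, 94--101 (1972).

\bibitem{CPR} Y.~Chitour, D.~Prandi, L.~Rizzi, \textit{Weyl's law for singular Riemannian manifolds}, J. Math. Pures Appl. \textbf{181}, 113--151 (2024).

\bibitem{CdV1} Y.~Colin de Verdi\`ere, \textit{Ergodicit\'e et fonctions propres du laplacien}, Comm. Math. Phys. \textbf{102}, 497--502 (1985).

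\bibitem{CdV2} Y.~Colin de Verdi\`ere, \textit{Modes and quasi-modes on surfaces: variation on an idea of Andrew Hassell}, arXiv:0902.2095 (2009).

\bibitem{CDHT} Y.~Colin de Verdi\`ere, C.~Dietze, M.~V. de Hoop, E.~Tr\'elat, \textit{Weyl formulae for some singular metrics with application to acoustic modes in gas giants}, Ann. Henri Poincar\'e (2026), arXiv:2406.19734.

\bibitem{CDT} Y.~Colin de Verdi\`ere, C.~Dietze, E.~Tr\'elat, \textit{Weyl asymptotics for singular metrics with a variable boundary degeneracy exponent}, arXiv:2603.15256 (2026).

\bibitem{CHT1} Y.~Colin de Verdi\`ere, L.~Hillairet, E.~Tr\'elat, \textit{Spectral asymptotics for sub-Riemannian Laplacians, I: Quantum ergodicity and quantum limits in the 3-dimensional contact case}, Duke Math. J. \textbf{167}, 109--174 (2018).

\bibitem{CHT2} Y.~Colin de Verdi\`ere, L.~Hillairet, E.~Tr\'elat, \textit{Spectral asymptotics for sub-Riemannian Laplacians}, arXiv:2212.02920 (2022).

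\bibitem{dHIKM} M.~V. de Hoop, J.~Ilmavirta, A.~Kykk\"anen, R.~Mazzeo, \textit{Geometric inverse problems on gas giants}, arXiv:2403.05475 (2024).

\bibitem{D1} C.~Dietze, \textit{The critical case for the concentration of eigenfunctions on singular Riemannian manifolds}, arXiv:2510.23520 (2025).

\bibitem{D2} C.~Dietze, \textit{Convergence speed for the average density of eigenfunctions for singular Riemannian manifolds}, arXiv:2601.16574 (2026).

\bibitem{DR} C.~Dietze, L.~Read, \textit{Concentration of eigenfunctions on singular Riemannian manifolds}, arXiv:2410.20563 (2024).

\bibitem{Gom} S.~Gomes, \textit{Percival's conjecture for the Bunimovich mushroom billiard}, Nonlinearity \textbf{31} (2018), arXiv:1504.07332.

\bibitem{GH} S.~Gomes, A.~Hassell, \textit{Semiclassical scarring on tori in KAM Hamiltonian systems}, J. Eur. Math. Soc. \textbf{24} (2022).

\bibitem{Has} A.~Hassell, \textit{Ergodic billiards that are not quantum unique ergodic}, with an appendix by A.~Hassell and L.~Hillairet, Ann. of Math. \textbf{171} (2010).

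\bibitem{HS} B.~Helffer, J.~Sj\"ostrand, \textit{Multiple wells in the semi-classical limit I}, Comm. Partial Differential Equations \textbf{9}, 337--408 (1984).

\bibitem{JZ} D.~Jakobson, S.~Zelditch, \textit{Classical limits of eigenfunctions for some completely integrable systems}, in: Emerging Applications of Number Theory, IMA Vol. Math. Appl. \textbf{109}, 329--354, Springer (1999).

\bibitem{Kato} T.~Kato, \textit{Perturbation Theory for Linear Operators}, 2nd ed., Springer (1976).

\bibitem{RS} M.~Reed, B.~Simon, \textit{Methods of Modern Mathematical Physics IV: Analysis of Operators}, Academic Press (1978).

\bibitem{Shn} A.~I. Shnirelman, \textit{Ergodic properties of eigenfunctions}, Uspekhi Mat. Nauk \textbf{29}(6), 181--182 (1974).

\bibitem{Tay} M.~E. Taylor, \textit{Pseudodifferential Operators}, Princeton University Press (1981).

\bibitem{VS} I.~L. Vulis, M.~Z. Solomyak, \textit{Spectral asymptotics of second-order degenerate elliptic operators}, Math. USSR-Izv. \textbf{8} (1974).

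\bibitem{Zel} S.~Zelditch, \textit{Uniform distribution of eigenfunctions on compact hyperbolic surfaces}, Duke Math. J. \textbf{55}, 919--941 (1987).

\bibitem{Zw} M.~Zworski, \textit{Semiclassical Analysis}, Grad. Stud. Math. \textbf{138}, Amer. Math. Soc. (2012).

\end{thebibliography}
\end{document}
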